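# Casimir attraction between stripes in the Heisenberg antiferromagnet, without spin-wave theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider parallel stripes of static holes in the spin-$S$ Heisenberg antiferromagnet in $d\ge2$ dimensions. We prove that two stripes separated by an even number $w$ of layers attract with a force per unit area of at least $c_dJS\,w^{-d-1}$, where $c_d>0$ depends only on $d$. The bound holds for the interacting model at every spin and every even $w$, and its powers of $S$ and $w$ are those predicted by spin-wave theory. It follows that a dilute array of stripes phase separates, whatever short-range repulsion acts between them.

---

Holes added to a quantum antiferromagnet (AF) may form a regular pattern or collect into a hole-rich phase [1]. At low doping the outcome depends on weak forces acting at long distance. Pryadko, Kivelson and Hone [2] computed these forces for localized holes in linear spin-wave (LSW) theory. For stripes a distance $r$ apart they found a Casimir energy per unit area of order $-JS\,r^{-d}$, and they argued that it destabilizes dilute charge order. Later work on such forces used Ginzburg–Landau theory [3], spin waves [4] and quantum Monte Carlo [5]. Finite-size energies of the AF have also been computed in effective field theory [6].

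The exact results we know of concern the sign. Kenneth and Klich [7] proved that mirror-image bodies attract. Bachas [8] derived this from reflection positivity and extended it to interacting fields, with the conclusion that the force is attractive or zero. The corresponding concavity inequality for Heisenberg ground-state energies is studied in Ref. [9]. These inequalities also hold in gapped systems, so they allow an exponentially small force, which a short-range repulsion could overcome. We know of no earlier power-law lower bound for the interacting model.

This paper proves such a bound. The method is to insert a slowly fluctuating twist of the spins. Near a stripe the twist is almost free, since the thin layer between the twist and the stripe can simply rotate. In the bulk it costs an energy set by the Néel order. Reflection positivity converts the difference into a force.

**The Model:** We take
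$$H_0=J\sum_{b}\mathbf S_x\cdot\mathbf S_{x'}$$
on the hypercubic lattice, where $b=(x,x')$ runs over the bonds with $x'=x+e_\mu$. The transverse coordinates $y=(x_2,\dots,x_d)$ are periodic with even period $M$, and $A=M^{d-1}$. A stripe is a layer $x_1=\text{const}$ from which the spins have been removed. Two stripes a distance $w+1$ apart therefore enclose a slab of $w$ layers with free edges.

Let $E_w$ be the ground-state energy of this slab, let $e(w)=\lim_{M\to\infty}E_w/A$, and let $e_\infty$ be the bulk energy per site. Cutting one layer of bonds changes an energy by at most $JS(S+1)A$, so $e(w)-we_\infty$ is bounded. The attractive force per unit area is
$$F(w)=\tfrac12\,[e(w+2)-e(w)]-e_\infty .$$
In the proofs $J=1$, and $C$ denotes constants that depend only on $d$.

**Casimir Energy of Stripes:** Our main result is the following.

**Theorem 1.** *For every $d\ge2$ there is $c_d>0$ such that, for every $S\ge\frac12$ and every even $w\ge2$,*
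$$F(w)\ge c_d\,JS\,w^{-d-1}.\tag{1}$$
*Let $2\sigma$ be the limit of $e(w)-we_\infty$ along even $w$, and put $W(w)=e(w)-we_\infty-2\sigma$. Then, for even $w\geq2$,*
$$W(w)\le-\frac{c_d}{d}\,JS\,w^{-d}.\tag{2}$$

Equation (2) follows from Eq. (1), because $W(w)=-2\sum_{i\ge0}F(w+2i)$.

Besides the Lieb–Mattis theorem [10], the proof uses two results from the literature.

(a) Let $\gamma_k=d^{-1}\sum_\mu\cos k_\mu$, let $\gamma_+=\max(\gamma,0)$, and let $\int_k$ denote the average over the Brillouin zone. The integrals
$$I_d=\int_k(\gamma_k)_+\sqrt{\frac{1+\gamma_k}{1-\gamma_k}}$$
satisfy $I_2<0.65$ and $I_3<0.35$ [11,12]. The integrand is convex in $\gamma$, so Jensen's inequality gives $I_d\le I_3$ for $d\ge3$.

(b) For $d=2$ and $S=\frac12$, consider any translation-invariant state on $\mathbb Z^2$ of minimal energy density. The Fourier transform of $\langle\mathbf S_0\cdot\mathbf S_x\rangle$ then has an atom of weight at least $3\times0.00076$ at $(\pi,\pi)$. This is the computer-assisted theorem of Chadha *et al.* [13], as extended to all such states by Mishra and Senthilkumar (Corollary 1.3 of Ref. [14]). They state it for symmetrized states, but symmetrizing does not change this weight.

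Result (b) is needed only for the spin-$\frac12$ square lattice.

**Reflection Positivity:** The first three lemmas adapt standard arguments [11,15–17] to our setting. We write $E(\cdot)$ for the lowest eigenvalue.

**Lemma 1.** *Let $H=H_L\otimes1+1\otimes H_R+\sum_iA_i\otimes B_i$, with all factors Hermitian. Let $*$ denote complex conjugation, and put*
$$H_{LL}=H_L\otimes1+1\otimes H_L^*-\sum_iA_i\otimes A_i^* .$$
*Define $H_{RR}$ in the same way from $H_R$ and $B_i$. Then $2E(H)\ge E(H_{LL})+E(H_{RR})$.*

*Proof.* Write a ground state of $H$ in Schmidt form $\sum_n\lambda_nu_n\otimes v_n$. Use the trial states $\sum_n\lambda_nu_n\otimes u_n^*$ and $\sum_n\lambda_nv_n\otimes v_n^*$. The uncoupled terms agree on the two sides of the inequality. For each coupling term,
$$2\sum_{m,n}\lambda_m\lambda_nA_{mn}B_{mn}\ge-\sum_{m,n}\lambda_m\lambda_n\big(|A_{mn}|^2+|B_{mn}|^2\big).\qquad\square$$

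Conjugation followed by a rotation through $\pi$ about the second spin axis sends every spin to its negative. The mirror copy of a system is therefore obtained by reflecting positions and replacing $\mathbf S$ by $-\mathbf S$. The two copies are joined by ordinary AF bonds.

*Blocks of layers:* A block $U$ is a finite set of consecutive layers with some internal Hamiltonian, which may include auxiliary variables. We write $\bar U$ for its mirror copy, and $UU'$ for two blocks joined by ordinary bonds. Lemma 1 says that
$$2E(UU')\ge E(U\bar U)+E(\bar U'U').\tag{3}$$
For unmodified layers this is $2E_{p+q}\ge E_{2p}+E_{2q}$. Hence, for even $w\ge2$,
$$F(w+2)\le F(w),\qquad 2e(w+1)\ge e(w)+e(w+2).\tag{4}$$

**Lemma 2.** *Let $e_Y=\lim_{p\to\infty}E\big((\bar YY)^p\big)/2p$. Then*
$$E(UYU')\ge\tfrac12E(U\bar U)+\tfrac12E(\bar U'U')+e_Y .$$

*Proof.* Put $a_p=E\big(\bar U'(\bar YY)^pU'\big)$. Equation (3) gives $2E(UYU')\ge E(U\bar U)+a_1$, and also $2a_p\ge a_0+a_{2p}$. Thus $(a_p-a_0)/p$ does not increase when $p$ is doubled. It follows that $a_1-a_0\ge2e_Y$. $\square$

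The limit $e_Y$ is unchanged if the chain $(\bar YY)^p$ is closed into a ring.

*Twisted bonds:* For rotations $R_b\in SO(3)$ let $H[R]=\sum_b\mathbf S_x\cdot R_b\mathbf S_{x'}$, and put $E_0=E(H_0)$.

**Lemma 3.** *On a torus with even sides of length at least 4, for all $R_b\in SO(3)$ and $\mathbf h_b\in\mathbb R^3$,*
$$H[R]-\sum_b\mathbf h_b\cdot(\mathbf S_x+R_b\mathbf S_{x'})+\tfrac12\sum_b|\mathbf h_b|^2\ge E_0.\tag{5}$$
*The same holds in a slab, provided $R_b=1$ and $\mathbf h_b=0$ on all bonds in the $x_1$ direction.*

*Proof.* Up to a constant, each bond contributes $\frac12(\mathbf S_x+R_b\mathbf S_{x'}-\mathbf h_b)^2$. This family of terms is preserved by mirror copying and by reversing the orientation of a bond. The lowest eigenvalue grows without bound with $|\mathbf h|$, so it has minimizers. Choose one with the fewest nontrivial bonds, meaning bonds with $(R_b,\mathbf h_b)\neq(1,0)$.

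If a nontrivial bond exists, cut the system into equal halves through it. Write each cut term as $\frac12(\mathbf A+\mathbf B)^2$, with $\mathbf A$ and $\mathbf B$ acting on opposite halves. In the doubled systems of Lemma 1 it becomes $\frac12(\mathbf A-\bar{\mathbf A})^2$ or $\frac12(\mathbf B-\bar{\mathbf B})^2$, where the bar denotes the mirror copy. Both equal $\frac12(\mathbf S_x+\mathbf S_{x'})^2$, because the field cancels and $R_b$ is orthogonal.

Both doubled systems are again minimizers, and one of them has fewer nontrivial bonds. This is a contradiction. In the slab only transverse reflections are needed. $\square$

*From fields to operators:* The next lemma is a Gaussian version of the familiar IMS localization formula.

**Lemma 4.** *Let $H=H[R]$, and let $X_j=\sum_x\phi_j(x)S_x^{a_j}$ be commuting operators with real $\phi_j$. Suppose that*
$$H-\sum_jt_jX_j+\tfrac12\sum_j\chi_jt_j^2\ge E\qquad\text{for all real }t_j .$$
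*For $\lambda_j,s_j>0$ let $\Phi=\exp\big(-\sum_j\mathrm{ad}_{X_j}^2/8s_j^2\big)$. Then*
$$\Phi(H)-E\ge\sum_j\Big[\big(\lambda_j-\tfrac12\chi_j\lambda_j^2\big)X_j^2-\tfrac12\chi_j\lambda_j^2s_j^2\Big].\tag{6}$$
*If $\|[X_j,[X_j,H]]\|\le D_j$, then*
$$H-E\ge\sum_j\Big[\frac{X_j^2}{2\chi_j}-\frac12\sqrt{\frac{D_j}{\chi_j}}\Big].\tag{7}$$

*Proof.* Let $K_q=\prod_j(2\pi s_j^2)^{-1/4}e^{-(X_j-q_j)^2/4s_j^2}$. Put $t_j=\lambda_jq_j$ in the hypothesis, multiply by $K_q$ on both sides, and integrate over $q$. The integrals of $K_q^2$, $q_jK_q^2$, $q_j^2K_q^2$ and $K_qHK_q$ are $1$, $X_j$, $X_j^2+s_j^2$ and $\Phi(H)$. This gives Eq. (6).

The semigroup whose value at time 1 is $\Phi$ consists of averages of unitary conjugations. Hence $\|\Phi(H)-H\|\le\sum_jD_j/8s_j^2$. Take $\lambda_j=1/\chi_j$ and optimize over $s_j$ to obtain Eq. (7). $\square$

We may always take $D_j=CS^2\sum_x\phi_j(x)^2$. For $H=H_0$ we may also take $D_j=CS^2\sum_b[\phi_j(x)-\phi_j(x')]^2$.

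**Néel Order at Low Energy:** We need local order in states that are close to the ground state only in energy. The argument runs the sum rule of Kennedy, Lieb and Shastry [11] with Eq. (6) in place of their infrared bound. Order estimates for low-energy states also appear in Ref. [14].

Let $\mathbf n_x=(-1)^{x_1+\dots+x_d}\,\mathbf S_x$, and let $N_B^a=|B|^{-1}\sum_{x\in B}n_x^a$. Tile a torus $\Omega$ by $\nu$ cubes of side $4\ell$, with the number of cubes along $x_2$ divisible by three. Let $B_j$ be the translate into cube $j$ of a fixed subset $B$ of one cube. Let $c_j\in\{1,2,3\}$ vary cyclically with the position of the cube along $x_2$.

Below, $o(1)$ denotes a quantity that vanishes when first the torus and then $\ell$ become large. The convergence in $\ell$ is uniform in $S$, with the other parameters fixed.

**Lemma 5.** *Fix $K,\alpha>0$, suppose that $|B|\ge\alpha\ell^d$, and put $m^2=1/500$. For $\ell\ge\ell_0(d,K,\alpha)$ and all sufficiently large tori, every state with $\langle H_0\rangle-E_0\le K\nu S/\ell$ satisfies*
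$$\frac1\nu\sum_j\big\langle(N_{B_j}^{c_j})^2\big\rangle\ge\frac{m^2S^2}{8}.\tag{8}$$

*Proof.* Define
$$g(k)=\frac1{|\Omega|}\sum_{x,z}e^{ik\cdot(x-z)}\langle\mathbf n_x\cdot\mathbf n_z\rangle,\qquad G(\kappa)=\frac1{|\Omega|}\sum_{|k|\le\kappa}g(k),\qquad\beta=-\frac{\langle H_0\rangle}{d|\Omega|}.$$
Then $g\ge0$, $|\Omega|^{-1}\sum_kg=S(S+1)$, and $|\Omega|^{-1}\sum_k\gamma_kg=\beta$. The excess energy per site is at most $KS\ell^{-3}$. Comparison with the Néel product state gives $\beta\ge S^2(1-o(1))$. In Steps 1 and 2 we average the state over translations and spin rotations, which changes neither $g$ nor $\beta$.

*Step 1: infrared bound.* Let $X_k=\sum_x\phi_k(x)n^3_x$, where the $\phi_k$ with $k\neq0$ are the real orthonormal Fourier modes. Put $\psi=\sum_kt_k\phi_k/[2d(1-\gamma_k)]$. In Eq. (5) take $R=1$ and
$$\mathbf h_b=(-1)^{x_1+\dots+x_d}\,[\psi(x)-\psi(x')]\,\mathbf e_3 .$$
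This gives the hypothesis of Lemma 4 with $E=E_0$ and $\chi_k=1/[2d(1-\gamma_k)]$.

Set $\kappa=\ell^{-5/4}$. Let $v(k)$ be either $(\gamma_k)_+$ or the indicator function of a small ball $|k|\le\kappa_0$. Keep only the modes with $|k|>\kappa$ and $v(k)>0$, and choose
$$\lambda_k=\ell^{-11/4}v(k),\qquad s_k^2=\frac{d}{\lambda_k}\sqrt{\tfrac23\beta\,(1-\gamma_k^2)} .$$
Then $\chi_k\lambda_k\le C\ell^{-1/4}$.

On a bond in direction $\mu$, the map $\Phi$ leaves $S^3_xS^3_{x'}$ unchanged and multiplies $S^1_xS^1_{x'}+S^2_xS^2_{x'}$ by $e^{-\xi_\mu}$, where
$$\xi_\mu=\frac1{|\Omega|}\sum_k\frac{1+\cos k_\mu}{4s_k^2}.$$
On large tori the $\xi_\mu$ approach the common value $\xi=\int_k(1+\gamma_k)/4s_k^2$, taken over the retained modes. Therefore $\langle\Phi(H_0)-H_0\rangle/|\Omega|\le\frac23d\beta\,\xi$, up to an error that vanishes as the torus grows.

Insert this in Eq. (6), divide by $\ell^{-11/4}|\Omega|$, and sum over the three spin components. The result is
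$$\frac1{|\Omega|}\sum_{|k|>\kappa}v(k)g(k)\le\sqrt{\frac{3\beta}2}\int_kv(k)\sqrt{\frac{1+\gamma_k}{1-\gamma_k}}+o(1)S^2.\tag{9}$$

*Step 2: weight near $k=0$.* With $v=\gamma_+$, Eq. (9) and the sum rule for $\beta$ give
$$G(\kappa)\ge\beta-\sqrt{3\beta/2}\;I_d-o(1)S^2 .$$
By (a), $\sqrt{3/2}\,I_d/S<0.86$ unless $d=2$ and $S=\frac12$. Apart from that case, $G(\kappa)\ge S^2/10$ for large $\ell$.

Now let $d=2$ and $S=\frac12$. Taking $v$ to be the indicator function gives $G(\kappa_0)-G(\kappa)\le C\kappa_0+o(1)$. Fix $\kappa_0$ so that $C\kappa_0<0.001$. We claim that $G(\kappa_0)\ge0.002$ for large $\ell$ and large tori. Otherwise a sequence of counterexamples would have a local limit that is translation invariant and has minimal energy density. By weak convergence of the structure factors, that limit would have weight at most $0.002$ in $|k|<\kappa_0$, contradicting (b).

In all cases, then, $G(\kappa)\ge m^2S^2$ for large $\ell$.

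*Step 3: specified blocks.* Return to the original state. Let $\mu_a$ be the average of $\langle(N^a_{B+z})^2\rangle$ over all translations $z$. Since $B$ has diameter at most $C\ell$ and $\kappa\ell\to0$, Step 2 gives $\sum_a\mu_a\ge(1-o(1))\,m^2S^2$.

Fix $a$ and a translation with $|z|\le C\ell$, and let $X_j=N^a_{B_j}-N^a_{B_j+z}$. The $B_j$ are disjoint, and $|1-e^{ik\cdot z}|^2\le2d(1-\gamma_k)|z|^2$. The field inequality of Step 1, for component $a$, therefore gives the hypothesis of Lemma 4 with $\chi_j=C\ell^2/|B|$. Also $D_j\le CS^2/|B|$. Equation (7) yields
$$\frac1\nu\sum_j\langle X_j^2\rangle\le C(K+1)\frac{S\ell}{|B|}=o(1)S^2 .$$

Now use $(N^a_{B_j+z})^2\le2(N^a_{B_j})^2+2X_j^2$. Average it over the cubes with $c_j=a$, and over $z$ in a unit cell of the lattice formed by these cubes. The left side averages to $\mu_a$. So the mean of $\langle(N^a_{B_j})^2\rangle$ over these cubes is at least $\mu_a/2-o(1)S^2$. Averaging over $a$ gives $m^2S^2/6-o(1)S^2$, which proves Eq. (8). $\square$

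**A Fluctuating Twist:** We now prove Eq. (1). Let $\varepsilon,\alpha\in(0,1)$, with $1/\alpha$ an integer. They will be fixed at the end, and the constants $C$ do not depend on them. For a large even $w$ put
$$\ell=\frac w\alpha,\qquad\delta^2=\frac{\varepsilon}{S\,\ell^{d-1}},\qquad\Gamma=\frac{\varepsilon S}{56\,\ell}.$$

Take $M$ to be a multiple of $12\ell$. Tile the cross-section by $\nu_\perp=A/(4\ell)^{d-1}$ cells of side $4\ell$, with local coordinates $1,\dots,4\ell$. Give cell $j$ a spin axis $a_j\in\{1,2,3\}$ that varies cyclically along $x_2$. A single axis would not suffice, since the Néel vector could point along it.

In each cell choose the same profile $f(y)\in[0,1]$, with the following properties:

- $f=1$ on the core $\{\ell+1,\dots,2\ell\}^{d-1}$.
- $f=0$ unless every coordinate lies in $\{3,\dots,3\ell\}$.
- $f$ takes the same value at $x_2=2i-1$ and at $x_2=2i$.
- $f$ changes by at most $2/\ell$ between neighbors.

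A linear ramp on the lattice of blocks of side 2 has these properties.

The block $Y$ consists of the layers $x_1=1,\dots,2\ell$ and one auxiliary two-level system per cell, with Pauli matrices $\tau^x_j$ and $\tau^z_j\equiv\tau_j$. For $1\le x_1\le w$ and $y$ in cell $j$, the bond from $(x_1,y)$ to $(x_1+1,y)$ carries the rotation about axis $a_j$ through the angle $\tau_j\,\delta f(y)/w$. All other bonds are ordinary. Finally we add the term $\Gamma\sum_j(1-\tau^x_j)\ge0$.

*The twist near an edge:* Let $U$ consist of $w/2$ ordinary layers, and $U'$ of $w/2+2\ell$ ordinary layers. Then $UYU'$ has $w+4\ell$ layers. We show that
$$E(UYU')\le E_{w+4\ell}+C\,\nu_\perp(\alpha+\varepsilon)\frac{\varepsilon S}{\ell}.\tag{10}$$

Let $\Psi$ be the ground state of the ordinary slab of this width. It is a singlet [10]. Let $u(x_1)$ equal 1 for $x_1\le1$, all the way to the free edge, and let it fall linearly to 0 at $x_1=w+1$ and vanish beyond. Define
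$$Q_j=\sum_{x:\;y\in\text{cell }j}u(x_1)f(y)\,S_x^{a_j}.$$
Our trial state is
$$2^{-\nu_\perp/2}\sum_\tau|\tau\rangle\otimes e^{-i\delta\sum_j\tau_jQ_j}\,\Psi .$$

The rotation removes the twist from every bond in the $x_1$ direction. It twists at most $Cw\ell^{d-1}$ transverse bonds per cell, each through an angle $|\theta|\le2\delta/\ell$. In a singlet,
$$\langle\mathbf S_x\cdot R\,\mathbf S_{x'}\rangle=\tfrac13(1+2\cos\theta)\langle\mathbf S_x\cdot\mathbf S_{x'}\rangle .$$
These bonds therefore cost at most $CS^2\delta^2w\ell^{d-3}=C\alpha\varepsilon S/\ell$ per cell.

The auxiliary term of cell $j$ costs
$$\Gamma\,\langle\Psi|1-\cos2\delta Q_j|\Psi\rangle\le2\Gamma\delta^2\langle\Psi|Q_j^2|\Psi\rangle .$$
Apply the slab version of Lemma 3 with $R=1$ and $\mathbf h_b=t\,uf\,\mathbf e_{a_j}$ on the bonds of cell $j$ that join $x_2=2i-1$ to $x_2=2i$. The linear term is then exactly $tQ_j$. Lemma 4 applies to the single operator $Q_j$, with
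$$\chi=Cw\ell^{d-1},\qquad D=CS^2\ell^{d-1}\Big(\frac1w+\frac w{\ell^2}\Big)\le\frac{CS^2\ell^{d-1}}{w}.$$
In the ground state, Eq. (7) gives $\langle Q_j^2\rangle\le\sqrt{\chi D}\le CS\ell^{d-1}$. The cost per cell is at most $C\varepsilon^2S/\ell$, and Eq. (10) follows.

*The twist in the bulk:* Close $(\bar YY)^p$ into a torus, and call its Hamiltonian $\mathcal H$. The torus consists of $\nu=p\nu_\perp$ cubes of side $4\ell$. In each cube, $Y$ occupies $1\le x_1\le2\ell$, and $\bar Y$ is its image under $x_1\mapsto1-x_1$. Cube $j$ contains two auxiliary variables, $\tau_j$ from $Y$ and $\tau_j'$ from $\bar Y$. We show that, with $c_0=m^2/2000$,
$$E(\mathcal H)\ge E_0+c_0\,\nu\,\frac{\varepsilon S}{\ell}\tag{11}$$
for $w\ge w_0(d,\alpha,\varepsilon)$ and all sufficiently large $p$ and $M$.

First fix the values of the auxiliary variables, and call the resulting spin Hamiltonian $H_\tau$. In the orientation of increasing $x_1$, the twist angles in $\bar Y$ are $-\tau_j'\,\delta f/w$. Call cube $j$ *mismatched* if $\tau_j'=-\tau_j$. In such a cube the two twists add.

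We detect the total twist with a divergence-free current. For each $i=1,\dots,\ell$, and each $(x_3,\dots,x_d)$ with entries in $\{\ell+1,\dots,2\ell\}$, take the rectangular loop with corners
$$x_1\in\{1-w-i,\;w+i\},\qquad x_2\in\{2\ell+1-i,\;3\ell+i\}.$$
These $\ell^{d-1}$ loops are disjoint, lie inside the cube, and have length at most $14\ell$. Each crosses $2w$ twisted bonds in the core and returns where $f=0$.

Send a current $\ell^{1-d}$ around every loop, flowing in the $+x_1$ direction in the core. Let $\mathcal J_b$ be the signed current on bond $b$. Then, in each cube,
$$\sum_b\mathcal J_b^2\le\Lambda\equiv14\,\ell^{2-d}.$$
Let $B_j$ be the set of right endpoints of the twisted bonds that carry current, so that $|B_j|=2\alpha\ell^d$.

In a mismatched cube, with $a=a_j$ and spin indices taken modulo 3, choose
$$\mathbf h_b=(-1)^{x_1+\dots+x_d}\,t_j\,\mathcal J_b\,\mathbf e_{a+1}.$$
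Set $\mathbf h_b=0$ everywhere else. The current is conserved, so $\sum_b\mathcal J_b(\mathbf n_x-\mathbf n_{x'})=0$. With $\theta=\tau_j\delta/w$, the linear term of Eq. (5) in this cube is therefore
$$t_j\sum_b\mathcal J_b\,\mathbf e_{a+1}\cdot(1-R_b)\mathbf n_{x'}=2w\,t_j\big[\sin\theta\;N_{B_j}^{a+2}+(1-\cos\theta)\,N_{B_j}^{a+1}\big].$$

The second term on the right has norm at most $|t_j|\,\delta^2S/w$, which is at most $\frac12\Lambda t_j^2+\delta^4S^2/(2\Lambda w^2)$. In the first term, $2w|\sin\theta|\ge\delta$. Put $X_j=N_{B_j}^{a_j+2}$; these operators commute because they act on disjoint sites. After rescaling $t_j$, Eq. (5) becomes the hypothesis of Lemma 4 for $H_\tau$ and the $X_j$ of the mismatched cubes, with
$$\chi_j=\frac{2\Lambda}{\delta^2}=\frac{S^2}{2\Gamma},\qquad E=E_0-\frac{\nu\,\delta^4S^2}{2\Lambda w^2},\qquad D_j=\frac{CS^2}{\alpha\ell^d}.$$

Both error terms are small:
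$$\frac{\delta^4S^2}{\Lambda w^2}\le\frac{C}{\alpha^2\ell^{d+2}},\qquad\sqrt{\frac{D_j}{\chi_j}}\le C\sqrt{\frac{S}{\alpha\,\ell^{d+1}}} .$$
Since $d\ge2$, each is $o(1)S/\ell$. Equation (7) now gives
$$H_\tau-E_0\ge\Gamma\sum_j\frac{1-\tau_j\tau_j'}2\,\frac{X_j^2}{S^2}-o(1)\frac{\nu S}{\ell}.\tag{12}$$

Next restore the auxiliary dynamics, and drop the nonnegative terms $\Gamma(1-\tau_j'^{\,x})$. For fixed $\tau'_j=\pm1$ and a fixed eigenvalue $\zeta\in[0,1]$ of $X_j^2/S^2$, the matrix $(1-\tau_j^x)+\frac12\zeta(1-\tau_j\tau_j')$ has lowest eigenvalue
$$1+\frac\zeta2-\sqrt{1+\frac{\zeta^2}4}\ge\frac{3\zeta}8 .$$
Hence
$$\mathcal H-E_0\ge\frac{3\Gamma}{8S^2}\sum_jX_j^2-o(1)\frac{\nu S}{\ell}.\tag{13}$$

It remains to show that the ground state of $\mathcal H$ is ordered. We may assume $E(\mathcal H)-E_0\le\nu S/\ell$, since otherwise Eq. (11) already holds. A rotation $R$ through an angle $\theta$ satisfies $\|R^2-2R+1\|\le\theta^2$. By Lemma 3, $H[R^2]\ge E_0$. Together these give
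$$H_0-E_0\le2(H_\tau-E_0)+CS^2\sum_b\theta_b^2 .$$
The last term is at most $C\nu S^2\ell^{d-1}\delta^2/w=C\nu\varepsilon S/(\alpha\ell)$.

The reduced spin state of the ground state of $\mathcal H$ therefore satisfies the hypothesis of Lemma 5, with $K=C/\alpha$ and $c_j=a_j+2$. Inserting Eq. (8) in Eq. (13) bounds the excess energy per cube from below by $3\Gamma m^2/64-o(1)S/\ell$. For large $w$ this exceeds $c_0\varepsilon S/\ell$, which proves Eq. (11).

*Completion of the proof of Theorem 1:* The blocks $U\bar U$ and $\bar U'U'$ are ordinary slabs of widths $w$ and $w+4\ell$. Lemma 2 and Eq. (10) therefore give
$$\tfrac12(E_{w+4\ell}-E_w)\ge e_Y-C\nu_\perp(\alpha+\varepsilon)\frac{\varepsilon S}{\ell}.$$
Bound $e_Y$ from below by dividing Eq. (11) by $2p$ and letting $p\to\infty$. Then divide by $A$ and let $M\to\infty$. We obtain
$$\tfrac12[e(w+4\ell)-e(w)]-2\ell\,e_\infty\ge\frac{\varepsilon S}{\ell\,(4\ell)^{d-1}}\Big[\frac{c_0}2-C(\alpha+\varepsilon)\Big].$$

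Now fix $\alpha$ and $\varepsilon$, depending only on $d$, so that the bracket is at least $c_0/4$. The left side equals $\sum_{i=0}^{2\ell-1}F(w+2i)$, which is at most $2\ell F(w)$ by Eq. (4). Since $\ell=w/\alpha$, Eq. (1) follows for all even $w\ge w_0(d)$, where we may take $w_0$ even. For smaller even $w$, use $F(w)\ge F(w_0)$ and reduce $c_d$. $\square$

**Implications:** Place a fixed number of parallel stripes on a ring of layers of fixed length, leaving gaps of $w_i\ge0$ layers. Add a pair potential $V(r)$ per unit area, where $r$ is the shorter distance around the ring. It represents the other forces between the holes and may be arbitrarily repulsive at short range. With $e(0)=0$, the energy per unit area is, up to a constant,
$$\sum_iW(w_i)+\sum_{i<j}V(r_{ij}).$$

**Theorem 2.** *Suppose that $V(r)=o(r^{-d-2})$. There is a number $w_{\max}$, independent of the length of the ring and of the number of stripes, such that every arrangement of minimal energy has at most two gaps wider than $w_{\max}$.*

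*Proof.* Let $T(w)=\sum_{r>w}r|V(r)|$, so that $T(w)=o(w^{-d})$. By Eq. (2) we can fix an even $w_*$ for which $\eta\equiv-W(w_*)>0$ and $T(w_*)\le\eta/8$.

Along even widths $W\to0$, and Eq. (4) then gives $\liminf W\ge0$ along odd widths. Choose $w_{\max}>w_*$ so that $W(w)\ge-\eta/8$ for all $w>w_{\max}$.

If three gaps exceed $w_{\max}$, two of them, $w$ and $w'$, have the same parity. These two gaps divide the stripes into two groups. Slide one group rigidly until the gaps are $w_*$ and $w+w'-w_*$. The second width is even, so its $W$ is negative. The exchange energy therefore falls by at least $3\eta/4$.

The pair energy within each group is unchanged. At most $r$ pairs of stripes lie at distance $r$ across a given gap. The energy between the groups thus has modulus at most $2T(w_*)$, both before and after the move, and it rises by at most $\eta/2$. The total energy falls, which is a contradiction. $\square$

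At low doping the stripes therefore collect into at most two regions of density at least $1/(w_{\max}+1)$, and the rest of the sample is undoped AF. In particular, no periodic stripe pattern of lower density is a ground state of a large system, however complicated its unit cell. This establishes, for stripes and in the interacting model, the instability proposed in Ref. [2].

The result has limits. The bound is one-sided and $c_d$ is small, so we do not obtain the universal LSW amplitude. For odd widths we prove only the inequality in Eq. (4), which is enough for Theorem 2. We do not treat isolated holes, for which Ref. [2] predicts an $r^{-2d+1}$ law, or walls that transmit spin waves, or mobile holes.

**References**

[1] V. J. Emery, S. A. Kivelson and H. Q. Lin, Phys. Rev. Lett. **64**, 475 (1990).

[2] L. P. Pryadko, S. Kivelson and D. W. Hone, Phys. Rev. Lett. **80**, 5651 (1998); cond-mat/9711129.

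[3] L. P. Pryadko, S. A. Kivelson, V. J. Emery, Y. B. Bazaliy and E. A. Demler, cond-mat/9905146.

[4] A. Lüscher and O. P. Sushkov, cond-mat/0408598.

[5] F. Anfuso and S. Eggert, cond-mat/0512001.

[6] P. Hasenfratz and F. Niedermayer, hep-lat/9212022.

[7] O. Kenneth and I. Klich, Phys. Rev. Lett. **97**, 160401 (2006).

[8] C. P. Bachas, quant-ph/0611082.

[9] J. Wojtkiewicz and R. Skolasiński, arXiv:1410.5322.

[10] E. H. Lieb and D. Mattis, J. Math. Phys. **3**, 749 (1962).

[11] T. Kennedy, E. H. Lieb and B. S. Shastry, J. Stat. Phys. **53**, 1019 (1988); Phys. Rev. Lett. **61**, 2582 (1988).

[12] J. E. Björnberg and D. Ueltschi, arXiv:2204.12896, where these integrals are tabulated as $\tilde I^{(d)}$.

[13] N. Chadha, T. Wang, P. A. Nosov, M. G. Scheer and E. Khalaf, arXiv:2611.03241.

[14] A. Mishra and A. Senthilkumar, arXiv:2612.23527.

[15] F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978).

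[16] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[17] E. H. Lieb, Phys. Rev. Lett. **73**, 2158 (1994), where reflections are used to optimize over bond phases.
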